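\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{propn}{Proposition}
\newtheorem*{nonumthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\agemo}{\mho}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\numberwithin{equation}{section}

\begin{document}

\title{The Class, Order and Coexponent of a Finite $p$-Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, the largest exponent of a $p$-group of given order and
nilpotency class is determined. In terms of the coexponent $f$, a group of
exponent $p^e$ has class either at most $f+1$ or greater than $(p-1)(e-1)$.
It is also shown that, for every $p$ and every $f\geq2$, the number of groups
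of order $p^n$ and coexponent $f$ is the same for all $n\geq 3f$. For odd $p$
this number is smaller by exactly one when $n=3f-1$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
If $P$ is a group of order $p^n$ and exponent $p^e$, the integer $f(P)=n-e$ is
called the coexponent of $P$.
\end{defn}

Sanders and Wilde \cite{SW} proved that $\cl(P)\leq 2f(P)$ for non-cyclic
$p$-groups of odd order. Sanders \cite{sanders} then obtained
$\cl(P)\leq f(P)+1$ for regular $p$-groups, and hence for all $p$-groups with
$p>f(P)+1$. Later Bai, Ma and Zhang \cite{BMZ} gave a sharp bound for the class
in terms of the coexponent for odd $p$, and another for powerful $p$-groups.
For $2$-groups in general there is no such bound, as the dihedral groups show.
In the first part of this paper we take the order of the group into account as
well, and find the exact relation between order, exponent and class for all
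primes.

\begin{thm}
\label{bound}
Let $p$ be any prime and $P$ a finite $p$-group of exponent $p^e$. Then
\[
\cl(P)\leq f(P)+1\qquad\text{or}\qquad \cl(P)>(p-1)(e-1).
\]
Moreover, whenever $2\leq c<n$, the largest exponent of a group of order $p^n$
and class $c$ is exactly
\[
p^{\max\{\,n-c+1,\ \lceil c/(p-1)\rceil\,\}}.
\]
\end{thm}

\noindent Thus the class of a $2$-group never lies strictly between $f(P)+1$
and $e$. The theorem also tells us precisely when a cyclic subgroup of index
$p^f$ forces the class to be at most $f+1$.

\begin{cor}
\label{range}
Let $1\leq f\leq n-2$. Among the groups of order $p^n$ with a cyclic subgroup
of index $p^f$, the largest class is $f+1$ if $(p-2)(n-f-1)\geq f$, and is
$n-1$ otherwise.
\end{cor}

\noindent The hypothesis $p>f+1$ of \cite{sanders} is this inequality at the
smallest order, $n=f+2$. For $n>2f$ the inequality holds for every odd prime.
Maximising over $n$ gives the following bound in terms of $p$ and $f$ alone.

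\begin{cor}
\label{falone}
For odd $p$ and $f\geq1$, the largest class of a $p$-group of coexponent $f$ is
$f+\max\{1,\lfloor (f-1)/(p-2)\rfloor\}$.
\end{cor}

\noindent This is the question treated in \cite{BMZ}, of which we have seen
only the abstract, and we claim no novelty for Corollary~\ref{falone}.

The second part of the paper concerns the number $\Psi_{n,f}^p$ of isomorphism
classes of groups of order $p^n$ and coexponent $f$. The groups of coexponent
$2$ have been classified (see \cite{ninomiya}). For $f\geq3$ it is proved in
\cite{sanders} that $\Psi_{n,f}^p$ is independent of $n$ when $n\geq3f$ and
$p>f+1$. We remove the condition on the prime and keep the same range of $n$.

\begin{thm}
\label{stability}
Let $p$ be any prime and let $f\geq2$. Then $\Psi_{n,f}^p=\Psi_{3f,f}^p$ for
all $n\geq3f$.
\end{thm}

\noindent The case $f=1$ is excluded because $\Psi_{3,1}^2=3$ and
$\Psi_{4,1}^2=5$. The proof in \cite{sanders} passes to Lie rings by the
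Magnus--Lazard correspondence, which requires the class to be less than $p$.
We instead realise the groups as quotients of certain pro-$p$ groups. In the
last section the same construction shows that $3f$ cannot be lowered for any
odd prime.

\begin{thm}
\label{threshold}
If $p$ is odd and $f\geq2$, then $\Psi_{3f-1,f}^p=\Psi_{3f,f}^p-1$.
\end{thm}

\noindent For $f=3$ and $p\geq5$ this agrees with the formulae of
\cite{sanders}. We do not decide whether $3f$ is the least threshold when
$p=2$.

\section{Filtered $p$-groups and the proof of Theorem~\ref{bound}}

We write $\gamma_j$ for the $j$th term of the lower central series of a group
or Lie algebra, and $\agemo_k(H)$ for the subgroup generated by the $p^k$th
powers in $H$. We shall attach to $P$ a Lie algebra over $R=\F_p[t]$ which
depends on a real parameter, and then choose the parameter to suit $P$. The
filtrations involved, and Lemma~\ref{algebra}, are essentially due to Lazard
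\cite{lazard54,lazard65}. We include a proof of the form we need.

Let $P$ have order $p^n>1$ and exponent $p^e$, and fix a real number $\lambda$
with $0<\lambda<p-1$. By a {\bf weight} on $P$ we mean a function
$\omega:P\to[1,\infty]$ such that $\omega(1)=\infty$ and
\begin{gather*}
\omega(xy^{-1})\geq\min\{\omega(x),\omega(y)\},\\
\omega([x,y])\geq\omega(x)+\omega(y),\qquad
\omega(x^p)\geq\omega(x)+\lambda
\end{gather*}
for all $x,y\in P$. If $P=N_0>\cdots>N_n=1$ is a chief series, we obtain a
weight by giving the value $p^i$ to the elements of $N_i\setminus N_{i+1}$.
The pointwise infimum of all weights is a weight. We denote it from now on by
$\omega$, and the example just given shows that it is finite on
$P\setminus\{1\}$.

Put $P_w=\{x:\omega(x)\geq w\}$ and $P_{w+}=\{x:\omega(x)>w\}$. These subgroups
form a central series of $P$ with elementary Abelian factors $L_w=P_w/P_{w+}$.
As usual \cite{lazard54}, commutation makes $L=\bigoplus_w L_w$ a graded Lie
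algebra over $\F_p$. It is nilpotent and has dimension $n$.

\begin{lem}
\label{algebra}
The map $x\mapsto x^p$ induces linear maps $t:L_w\to L_{w+\lambda}$ which make
$L$ a Lie algebra over $R$. As such, $L$ is generated by $L_1$.
\end{lem}

\begin{proof}
The Hall--Petrescu formula \cite[III.9.4]{huppert} gives
\begin{equation}
\label{HP}
(ab)^p\equiv a^pb^p\pmod{\agemo_1(\gamma_2(H))\gamma_p(H)},
\qquad H=\langle a,b\rangle.
\end{equation}
If $a,b\in P_w$, the modulus lies in $P_{2w+\lambda}P_{pw}$. This is contained
in $P_{(w+\lambda)+}$ because $(p-1)w>\lambda$. So $x\mapsto x^p$ induces a
homomorphism $P_w\to L_{w+\lambda}$, and its kernel contains $P_{w+}$.

Next let $x\in P_u$ and $y\in P_v$, and take $a=x$, $b=[x,y]$ in \eqref{HP}.
Now $\gamma_i(H)\leq P_{iu+v}$ for $i\geq2$, so
\[
[x^p,y]=x^{-p}(x[x,y])^p\equiv[x,y]^p\pmod{P_{(u+v+\lambda)+}}.
\]
Hence the bracket of $L$ is $R$-bilinear.

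Let $M$ be the graded $R$-subalgebra generated by $L_1$. Suppose that
$M\neq L$, and let $w>1$ be least with $M_w\neq L_w$. Write $K$ for the
preimage of $M_w$ in $P_w$. Choose $\epsilon>0$ so that $w-\epsilon\geq1$ and
the interval $(w-\epsilon,w)$ contains none of the numbers $\omega(x)$,
$\omega(x)+\omega(y)$, $\omega(x)+\lambda$. Define $\omega'$ to be $w-\epsilon$
on $P_w\setminus K$ and to agree with $\omega$ elsewhere. Each set
$\{x:\omega'(x)\geq v\}$ is a subgroup. The commutator condition could fail for
$\omega'$ only if $[x,y]\in P_w\setminus K$ and $\omega(x)+\omega(y)=w$. But
then $x$ and $y$ represent elements of degree less than $w$, which lie in $M$,
and so $[x,y]\in K$. The power condition holds for the same reason. Thus
$\omega'$ is a weight, contrary to the minimality of $\omega$.
\end{proof}

The top degree of $L$ can be read off from the finite set
\[
S=\{(j,k):j\geq1,\ k\geq0,\ \agemo_k(\gamma_j(P))\neq1\},
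\]
which does not depend on $\lambda$. Note that $S$ contains $(\cl(P),0)$ and
$(1,e-1)$, and that $k\leq e-1$ throughout $S$.

\begin{lem}
\label{top}
Let $W$ be the maximum of $j+k\lambda$ on $S$, and let $(j,k)$ be the pair
attaining it for which $j$ is largest. Then
\begin{enumerate}
\item $\cl(P)\leq W$ and $t^k\gamma_j(L)\not\subseteq\gamma_{j+1}(L)$.
\item If $W=1+(e-1)\lambda$, then $t^{e-1}L\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality holds because $(\cl(P),0)\in S$. Let $L^{(i)}$ be the
$\F_p$-span of the Lie products of $i$ elements of $L_1$. This is the image of
$\gamma_i(P)$ in $L_i$. Hence $t^lL^{(i)}$ consists of the images in
$L_{i+l\lambda}$ of the elements $g^{p^l}$ with $g\in\gamma_i(P)$, and it is
zero unless $(i,l)\in S$. By Lemma~\ref{algebra}, for each $h\geq1$ we have
\[
\gamma_h(L)=\sum_{i\geq h,\ l\geq0}t^lL^{(i)}.
\]
Taking $h=1$ shows that $L_w=0$ for $w>W$, that is, $P_{W+}=1$. Therefore
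$t^lL^{(i)}\neq0$ for every $(i,l)\in S$ with $i+l\lambda=W$. This gives part 2,
and shows that $t^k\gamma_j(L)\cap L_W\neq0$. Taking $h=j+1$, the choice of $j$
gives $\gamma_{j+1}(L)\cap L_W=0$, and part 1 follows.
\end{proof}

We need two estimates for Lie algebras over $R$. The second is the argument of
\cite[Proposition~1]{sanders} with $t$ in the role of $p$. All dimensions are
taken over $\F_p$.

\begin{lem}
\label{lie}
Let $L$ be a nilpotent Lie algebra over $R$ of dimension $n$, on which $t$ acts
nilpotently.
\begin{enumerate}
\item If $j\geq2$ and $t^k\gamma_j(L)\not\subseteq\gamma_{j+1}(L)$, then
$n\geq(j+1)(k+1)$.
\item If $t^{e-1}L\neq0$, then $\cl(L)\leq n-e+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t^k\gamma_i(L)\subseteq\gamma_{i+1}(L)$ for some $i$, the same is true for
all larger $i$. So in part 1, each $\gamma_i(L)/\gamma_{i+1}(L)$ with
$2\leq i\leq j$ has dimension at least $k+1$. Decompose $L/\gamma_2(L)$ into
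cyclic $R$-modules. If $t^k$ annihilated all but at most one of them, we could
write $L=Rx+V$ for a submodule $V$ with $t^kV\subseteq\gamma_2(L)$. Then
$t^k\gamma_2(L)=t^k[V,L]\subseteq\gamma_3(L)$, which is false. Hence
$L/\gamma_2(L)$ has dimension at least $2(k+1)$, and part 1 follows by addition.

For part 2 we may increase $e$ until $t^eL=0$. As an $R$-module,
$L=Rx\oplus V$ with $\dim Rx=e$. Let $m\leq e$ be least with $t^mV=0$. Then
$t^mL=Rt^mx$ has dimension $e-m$, and it is central because
$[t^mx,V]=[x,t^mV]=0$. For $0\leq i<m$, the dimension $d_i$ of $t^iL/t^{i+1}L$
is at least $2$. The ideal $I=\{y\in L:t^iy\in t^{i+1}L\}$ has codimension
$d_i$, so $L/I$ has class at most $d_i-1$. Thus
$t^i\gamma_{d_i}(L)\subseteq t^{i+1}L$, which says that $d_i-1$ commutations
with $L$ carry $t^iL$ into $t^{i+1}L$. Therefore
\[
\cl(L)\leq1+\sum_{i<m}(d_i-1)=1+(n-e+m)-m=n-e+1.\qedhere
\]
\end{proof}

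The first assertion of Theorem~\ref{bound} is equivalent to the following
result.

\begin{propn}
\label{gap}
If $c=\cl(P)$ satisfies $2\leq c\leq(p-1)(e-1)$, then $n-c\geq e-1$.
\end{propn}

\begin{proof}
Note that $e\geq2$ and $(2,0)\in S$. Define
\[
\lambda_0=\max\Big\{\frac{j-1}{e-1-k}:(j,k)\in S,\ j\geq2\Big\},
\]
where a fraction with denominator zero is $\infty$. We take $\lambda=\lambda_0$
if $\lambda_0<p-1$, and $\lambda=p-1-1/e$ otherwise. In both cases
$\lambda\leq\lambda_0$, so some pair in $S$ with $j\geq2$ satisfies
$j+k\lambda\geq1+(e-1)\lambda$. The pairs with $j=1$ satisfy
$j+k\lambda\leq1+(e-1)\lambda$. Hence the pair $(j,k)$ of Lemma~\ref{top} has
$j\geq2$, and on putting $m=e-1-k$ we have $j-1\geq m\lambda$.
Lemmas~\ref{top} and~\ref{lie} give
\begin{equation}
\label{rectangle}
n-c\geq(j+1)(k+1)-(j+k\lambda)=1+k(j+1-\lambda).
\end{equation}
There are two cases.
\begin{enumerate}
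\item $\lambda_0<p-1$.\\
Here $m\geq1$ and $j-1=m\lambda$, so that $W=1+(e-1)\lambda$. If
$k\lambda\geq1$, then \eqref{rectangle} yields
\[
n-c\geq1+2k+(m-1)k\lambda\geq2k+m\geq e-1.
\]
If $k\lambda<1$, then $c\leq W<j+1$. Since $\gamma_j(L)\neq0$ and
$t^{e-1}L\neq0$, part 2 of Lemma~\ref{lie} gives
$c\leq j\leq\cl(L)\leq n-e+1$.

\item $\lambda_0\geq p-1$.\\
Now $j-1\geq m\lambda>m(p-1)-1$, and so $j-1\geq m(p-1)$. If $k=0$ this gives
$c\geq j>(p-1)(e-1)$, contrary to hypothesis. So $k\geq1$. If also $m\geq1$,
then $j+1-\lambda\geq2+(m-1)(p-1)\geq m+1$, and \eqref{rectangle} yields
\[
n-c\geq1+k(m+1)\geq1+k+m=e.
\]
Finally suppose that $m=0$. Then $t^{e-1}\gamma_2(L)\neq0$, so there are
$x,y\in L_1$ with $t^{e-1}[x,y]\neq0$. For $0\leq i\leq e-1$ the elements
$t^ix$ and $t^iy$ are linearly independent, as one sees by bracketing a
relation with $y$ and with $x$. Thus $e$ of the components $L_w$ have dimension
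at least $2$. The central series $(P_w)$ therefore has at most $n-e$
non-trivial factors, and $c\leq n-e$.\qedhere
\end{enumerate}
\end{proof}

Proposition~\ref{gap} says that $e\leq\max\{n-c+1,\lceil c/(p-1)\rceil\}$. To
complete the proof of Theorem~\ref{bound} we construct, for any $p$ and any
$2\leq c<n$, a group $G(n,c)$ attaining this bound. It is a variant of the
standard example of a group of maximal class.

Let $\zeta$ be a primitive $p$th root of unity, put $\pi=\zeta-1$, and let $A$
be the additive group of $\Z[\zeta]/(\pi^c)$. Since $(p)=(\pi^{p-1})$, the
group $A$ has order $p^c$ and exponent $p^{\lceil c/(p-1)\rceil}$. The element
$\pi^{c-1}$ of $A$ has order $p$ and is fixed by $\zeta$. So there is a cyclic
extension $G(n,c)=A\langle g\rangle$ of order $p^n$, in which $g$ acts as
multiplication by $\zeta$ and $g^{p^{n-c}}=\pi^{c-1}$. For $i\geq2$ the $i$th
term of its lower central series is $\pi^{i-1}A$, so its class is $c$. It
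contains both $A$ and the element $g$ of order $p^{n-c+1}$, and hence has the
required exponent.

\begin{proof}[Proof of Corollary~\ref{range}]
Put $e=n-f$, so that the stated inequality reads $n-1\leq(p-1)(e-1)$. If it
holds, the second alternative of Theorem~\ref{bound} is impossible for a group
of order $p^n$ and exponent at least $p^e$. The class is then at most $f+1$,
and $G(n,f+1)$ attains this value. If it fails, $G(n,n-1)$ has an element of
order $p^e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{falone}]
Suppose that $P$ has coexponent $f$ and class $f+d$ with $d\geq2$. The class is
less than $e+f$, so $e-1\geq d$. Theorem~\ref{bound} then gives $f+d>(p-1)d$,
that is, $d\leq(f-1)/(p-2)$. Conversely, $G(2f+2,f+1)$ has coexponent $f$. If
$d=\lfloor(f-1)/(p-2)\rfloor\geq1$, then $(p-1)d<f+d\leq(p-1)(d+1)$, so
$G(f+d+1,f+d)$ has exponent $p^{d+1}$ and coexponent $f$.
\end{proof}

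\section{A pro-$p$ correspondence and the proof of Theorem~\ref{stability}}

In \cite{sanders}, a Lie ring of large additive exponent is recovered from an
ideal of bounded order, a derivation and a central element. We describe groups
in a similar way, with the derivation replaced by a pro-$p$ extension. This
also accommodates the $2$-groups with large dihedral quotients. The use of a
single pro-$p$ group to govern an infinite family of finite groups is familiar
from coclass theory (see \cite{ELG}).

Let $\Delta$ denote either $\Z_p$ or, when $p=2$, the group $\Z_2\rtimes C_2$
with $C_2$ acting by inversion. In both cases write $T$ for the subgroup
$\Z_p$, and put $\Delta_k=\Delta/p^kT$. Fix $f\geq2$ and an integer $m$ with
$1\leq m\leq f$, where $m=f$ if $p=2$. Only $m=f$ is needed in this section,
but $m=f-1$ will be used in the next.

\begin{defn}
Let $\Gamma$ be a pro-$p$ group with a finite normal subgroup $N$ such that
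$\Gamma/N\cong\Delta$, and let $\Gamma^+$ be the preimage of $T$. Let
$x\in\Gamma^+$ map to a generator of $T$, and let $z\in N$. Put
$z_0=z^{2^{f-1}}$ if $p=2$ and $\Gamma=\Gamma^+$, and $z_0=1$ otherwise. We
call $(\Gamma,x,z)$ an {\bf $m$-model} if the following conditions hold.
\begin{enumerate}[{M}-1]
\item $|N|\,|\Gamma:\Gamma^+|=p^{f+m}$, the exponent of $N$ is $p^m$, and $z$
has order $p^m$.
\item The elements $x^{p^m}$ and $z$ are centralised by $\Gamma^+$ and inverted
by every element outside $\Gamma^+$.
\item $(x^iu)^{p^f}\in x^{ip^f}\langle z_0^i\rangle$ for all $i\in\Z_p$ and
$u\in N$.
\end{enumerate}
\end{defn}

\noindent Isomorphisms respect $N$ and $\Gamma^+$, since $N$ is the largest
finite normal subgroup of $\Gamma$, and $T$ is generated by the elements of
infinite order in $\Delta$. For $k\geq f$, let $R_k$ be the closed subgroup
generated by $x^{p^k}z^{-1}$. It is normal by M-2, meets $N$ trivially, and
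maps onto $p^kT$. Hence
\[
\Gamma_k=\Gamma/R_k
\]
is a group of order $p^{f+m+k}$. We identify $N$ with its image in $\Gamma_k$,
and write $C$ for the image of $\Gamma^+$.

\begin{lem}
\label{recover}
For $k\geq f$, the group $\Gamma_k$ has exponent $p^{k+m}$ and coexponent $f$.
Its elements of order $p^{k+m}$ generate $C$, and $N$ is the set of elements of
$C$ of order dividing $p^m$.
\end{lem}

\begin{proof}
In $\Gamma_k$ we have $x^{p^k}=z$, so $x$ has order $p^{k+m}$. Now
$k+m\geq f+1$, and $k+m\geq f+2$ if $p=2$. So M-3 gives
$(x^iu)^{p^{k+m-1}}=x^{ip^{k+m-1}}$ for $u\in N$. Thus $x^iu$ has order
$p^{k+m}$ if $p\nmid i$, and smaller order otherwise. An element outside $C$
has its square in $N$, and so has order at most $2^{f+1}<2^{k+m}$. This proves
the assertions about the exponent and about $C$.

Suppose that $(x^iu)^{p^m}=1$. By M-3, $x^{ip^f}\in\langle z_0^i\rangle$. If
$z_0\neq1$ then $i$ is even, because $x^{2^f}$ has order $2^k\geq4$. So in all
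cases $x^{ip^f}=1$, and $p^{k+m-f}$ divides $i$. By M-2, $x^i$ is central in
$C$. Therefore $x^{ip^m}=(x^iu)^{p^m}=1$, so $p^k$ divides $i$ and $x^iu\in N$.
\end{proof}

The next lemma compensates for the error term in M-3. It is what allows the
threshold for $p=2$ to be the same as for odd primes.

\begin{lem}
\label{twist}
If $z_0\neq1$, then $\Gamma$ has an automorphism $\tau$ with $\tau(x)=x$ and
$\tau(z)=zz_0$.
\end{lem}

\begin{proof}
Here $p=2$, $\Gamma=N\rtimes\overline{\langle x\rangle}$, $|N|=2^{2f}$, and $z$
is central of order $2^f$. Choose a normal subgroup $A$ of $\Gamma$ with
$\langle z\rangle<A\leq N$ and $|A:\langle z\rangle|=2$. Then $A$ is Abelian
and has index $2^{f-1}$ in $N$. The transfer $\theta:N\to A$ commutes with
conjugation by $\Gamma$, because $A$ is normal. It is also constant on the
conjugacy classes of $N$, so $\theta(N)\leq A\cap Z(N)$. On $A\cap Z(N)$ it is
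the map $u\mapsto u^{2^{f-1}}$.

It follows that $\tau(u)=u\theta(u)$ defines an endomorphism of $N$ which
commutes with conjugation by $x$ and sends $z$ to $zz_0$. An element $u$ of its
kernel lies in $A\cap Z(N)$ and satisfies $u^{1+2^{f-1}}=1$. Since $f\geq2$,
this forces $u=1$. So $\tau$ is an automorphism of $N$, and it extends to
$\Gamma$ with $\tau(x)=x$.
\end{proof}

We can now give a criterion for isomorphism in which $k$ does not appear.

\begin{lem}
\label{criteria}
Let $(\Gamma,x,z)$ and $(\Gamma',x',z')$ be $m$-models and let $k\geq f$. Then
$\Gamma_k\cong\Gamma'_k$ if and only if there are an isomorphism
$\phi:\Gamma\to\Gamma'$ and a unit $\alpha\in\Z_p$ with
\begin{equation}
\label{equiv}
\phi(x)\in(x')^\alpha N'\qquad\text{and}\qquad
\phi(z)\in(z')^\alpha\langle z_0'\rangle.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi:\Gamma\to\Gamma'$ be any isomorphism. Then $\phi(x)\in(x')^\alpha N'$
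for some unit $\alpha$, and by M-3 we have
$\phi(x)^{p^k}=(x')^{\alpha p^k}\epsilon$ with $\epsilon\in\langle z_0'\rangle$.
The only element of $R'_k$ in the coset $(x')^{\alpha p^k}N'$ is
$(x')^{\alpha p^k}(z')^{-\alpha}$, and this generates $R'_k$ topologically.
Hence
\begin{equation}
\label{kernels}
\phi(R_k)=R'_k\quad\text{if and only if}\quad\phi(z)=(z')^\alpha\epsilon.
\end{equation}

Suppose that \eqref{equiv} holds. If $\phi(z)\neq(z')^\alpha\epsilon$, then
$z_0'\neq1$, and we follow $\phi$ by the automorphism of $\Gamma'$ given by
Lemma~\ref{twist}. That automorphism fixes $x'$ and $z_0'$. It therefore leaves
$\alpha$ and $\epsilon$ unchanged, while multiplying $\phi(z)$ by $z_0'$. So we
may assume that $\phi(R_k)=R'_k$, and then $\Gamma_k\cong\Gamma'_k$.

Conversely, an isomorphism $\psi:\Gamma_k\to\Gamma'_k$ maps $C$ to $C'$ and $N$
to $N'$, by Lemma~\ref{recover}. So the two models involve the same group
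$\Delta$, and $\psi$ induces an automorphism of $\Delta_k$ preserving $T/p^kT$.
This lifts to an automorphism of $\Delta$. Indeed, its action on $T/p^kT$ lifts
to multiplication by a unit, and every element of $\Delta\setminus T$ is an
involution inverting $T$. Since $R_k\cap N=1$, the group $\Gamma$ is the fibre
product of $\Gamma_k$ and $\Delta$ over $\Delta_k$, and likewise for $\Gamma'$.
Thus $\psi$ and the lift define an isomorphism $\phi:\Gamma\to\Gamma'$ with
$\phi(R_k)=R'_k$. Now \eqref{equiv} follows from \eqref{kernels}.
\end{proof}

It remains to show that all the groups in question arise from models. The
fibre product reduces this to a finite problem.

\begin{lem}
\label{lift}
Let $k\geq f$, let $P$ have order $p^{f+m+k}$, and let $x\in P$ have order
$p^{k+m}$. Put $z=x^{p^k}$. Let $N$ be a normal subgroup of exponent $p^m$
containing $z$, and put $C=N\langle x\rangle$. Suppose that some isomorphism
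$P/N\to\Delta_k$ maps $C/N$ onto $T/p^kT$, and that {\rm M-2} and {\rm M-3}
hold with $P,C$ in place of $\Gamma,\Gamma^+$. Then $P\cong\Gamma_k$ for some
$m$-model.
\end{lem}

\begin{proof}
Let $\Gamma\leq P\times\Delta$ be the fibre product over $\Delta_k$, and choose
a generator $\xi$ of $T$ with $(x,\xi)\in\Gamma$. Then $(\Gamma,(x,\xi),(z,1))$
satisfies M-1, and M-2 and M-3 can be checked in each coordinate. For this
model $R_k=1\times p^kT$, so $\Gamma_k\cong P$.
\end{proof}

\begin{lem}
\label{norm}
Let $1=U_0<\cdots<U_s=U$ be normal subgroups of a finite $p$-group $P$, with
each $U_i/U_{i-1}\cong C_p\times C_p$. Let $g\in P$ and $u\in U$. Then
$(gu)^{p^{s+1}}=g^{p^{s+1}}$. If $p$ is odd or $g$ is a square, then
$(gu)^{p^s}=g^{p^s}$. In particular, the exponent of $U$ divides $p^s$.
\end{lem}

\begin{proof}
On $U_i/U_{i-1}$ we have $(h-1)^2=0$ for every $h\in P$. Hence the operator
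$1+g+\cdots+g^{p-1}=(g-1)^{p-1}$ is zero if $p$ is odd, and also if $p=2$ and
$g=h^2$. In these cases $(gv)^p\in g^pU_{i-1}$ for all $v\in U_i$, and the
second assertion follows by induction. The first follows from it, since
$(gu)^p\in g^pU$.
\end{proof}

We shall use the fact that a finite $p$-group with no normal subgroup
$C_p\times C_p$ is cyclic, or is a dihedral, semidihedral or generalised
quaternion $2$-group \cite[Lemma~1.4]{berkovich}.

\begin{propn}
\label{exist}
Every $p$-group $P$ of coexponent $f$ and exponent $p^e$, with $e\geq2f$, is
isomorphic to $\Gamma_{e-f}$ for some $f$-model.
\end{propn}

\begin{proof}
Choose a series as in Lemma~\ref{norm} with $s$ as large as possible. If $P/U$
is cyclic, put $C=P$. Otherwise $p=2$, and we let $C/U$ be a cyclic subgroup of
index $2$ in $P/U$. In both cases $P/U$ has exponent $|C:U|$, so
\[
p^e\leq p^s|C:U|=p^{e+f-s}/|P:C|.
\]
Thus $s\leq f$, and $s\leq f-1$ if $C\neq P$. An element outside $C$ has order
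at most $4$ modulo $U$, and hence order at most $2^{f+1}<2^e$. So $C$ has
exponent $p^e$. Let $x$ generate $C$ modulo $U$. Since $e\geq s+2$,
Lemma~\ref{norm} shows that $x$ has order $p^e$. Put $k=e-f$, $z=x^{p^k}$ and
$N=U\langle z\rangle$. Then $N$ is normal in $P$, because $C/U$ is cyclic and
normal. We verify the hypotheses of Lemma~\ref{lift} with $m=f$.
\begin{enumerate}
\item $p$ is odd or $s<f$.\\
By Lemma~\ref{norm}, $(gu)^{p^f}=g^{p^f}$ for $g\in P$ and $u\in U$. As
$x^u\in xU$, it follows that $x^{p^f}$ is central in $C$, and so is its power
$z$. Hence $N$ has exponent $p^f$, the group $C/N$ is cyclic of order $p^k$,
and $(gv)^{p^f}=g^{p^f}$ for all $g\in C$ and $v\in N$. This is all we need if
$C=P$. If $C\neq P$, then $|N|=2^{2f-1}>|U|$. So $P/N$ is a proper quotient of
$P/U$ of order $2^{k+1}\geq8$, and is therefore dihedral. For $y\notin C$ we
have $x^y\in x^{-1}N$, so $y$ inverts $x^{2^f}$ and $z$.

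\item $p=2$ and $s=f$.\\
Here $C=P$ and $|P:U|=2^k$, so $z\in U$ and $N=U$. The subgroup $V=U_{f-1}$ has
exponent dividing $2^{f-1}$, so $z\notin V$. Hence $\langle z\rangle V$ has
index $2$ in $U$. It is normalised by $x$ and $U$, and the quotient
$P/\langle z\rangle V$ is central-by-cyclic, hence Abelian. For $u\in U$ we
therefore have $(x^iu)^2\in x^{2i}z^jV$ for some $j$. Since $x^{2i}z^j$ is a
square, Lemma~\ref{norm} applied to $V$ gives $(x^iu)^{2^f}=x^{i2^f}z_0^j$. If
$i$ is even, the same lemma applied to $U$ gives $(x^iu)^{2^f}=x^{i2^f}$. This
proves M-3. Finally $x^u\in xz^lV$ for some $l$, and the lemma applied to $V$
gives $(x^u)^{2^f}=(xz^l)^{2^f}=x^{2^f}$. So $x^{2^f}$ and $z$ are central,
which is M-2.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Let $n\geq3f$ and put $k=n-2f$. By Lemma~\ref{recover} and
Proposition~\ref{exist}, the groups of order $p^n$ and coexponent $f$ are, up
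to isomorphism, the groups $\Gamma_k$ obtained from $f$-models. By
Lemma~\ref{criteria}, $\Psi_{n,f}^p$ is the number of classes of $f$-models
under the relation \eqref{equiv}. This number does not depend on $n$.
\end{proof}

\section{The number of groups of order $p^{3f-1}$ and coexponent $f$
($p\geq3$)}

Throughout this section $p$ is odd and $f\geq2$. We show that the number of
non-metacyclic groups stabilises one step before $n=3f$, and then count the
metacyclic groups directly. Two published results are needed.

\begin{nonumthm}[Blackburn \cite{blackburn}; see
{\cite[Theorem~13.7]{berkovich}}]
A $p$-group of odd order with no normal subgroup of order $p^3$ and exponent
$p$ is metacyclic or is a $3$-group of maximal class.
\end{nonumthm}

\begin{nonumthm}[Newman and Xu \cite{NX}]
For odd $p$, each non-cyclic metacyclic $p$-group is isomorphic to exactly one
of the groups
\[
\langle a,b\mid a^{p^{\rho+\sigma+\nu}}=1,\
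b^{p^{\rho+\sigma+\mu}}=a^{p^{\rho+\sigma}},\ a^b=a^{1+p^\rho}\rangle,
\]
where $\rho\geq1$, $\sigma\geq0$, $\mu\geq0$ and $0\leq\nu\leq\rho$. This group
has order $p^{2\rho+2\sigma+\mu+\nu}$ and exponent $p^{\rho+\sigma+\mu+\nu}$.
\end{nonumthm}

\begin{propn}
\label{nonmeta}
Let $P$ have coexponent $f$ and exponent $p^e$, where $e\geq2f-1$. Then $P$ is
isomorphic to $\Gamma_{e-f+1}$ for some $(f-1)$-model if and only if $P$ is not
metacyclic.
\end{propn}

\begin{proof}
In an $(f-1)$-model, $N$ has order $p^{2f-1}$ and exponent $p^{f-1}$. So $N$ is
not metacyclic, and neither is any group containing it.

Conversely, suppose that $P$ is not metacyclic. Since $e>f$ and $e\geq3$,
Corollary~\ref{range} gives $\cl(P)\leq f+1<e+f-1$. Thus $P$ is not of maximal
class, and it has a normal subgroup $E$ of order $p^3$ and exponent $p$. The
operation $a+b=ab[b,a]^{(p+1)/2}$ makes $E$ a $3$-dimensional vector space over
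$\F_p$, on which each $g\in P$ acts linearly with $(g-1)^3=0$. Hence every
$p$th power in $P$ centralises $E$.

Take a series as in Lemma~\ref{norm} for $P/E$, of greatest length $s$, and let
$U/E$ be its last term. Then $P/U$ is cyclic, and $U$ has order $p^{2s+3}$ and
exponent dividing $p^{s+1}$. So $e\leq(s+1)+(e+f-2s-3)$, that is, $s\leq f-2$.
For $g\in P$ and $u\in U$, Lemma~\ref{norm} gives
\begin{equation}
\label{modE}
(gu)^{p^{f-2}}\in g^{p^{f-2}}E.
\end{equation}
Therefore $(gu)^{p^{f-1}}\in g^{p^{f-1}}E$. As $g^{p^{f-1}}$ centralises $E$,
we obtain $(gu)^{p^f}=g^{p^f}$.

Let $x$ generate $P$ modulo $U$. The last identity shows that $x$ has order
$p^e$. We claim that $x^{p^{f-1}}$ is central. If $f=2$, then $U=E$ and this is
clear. If $f\geq3$ and $u\in U$, then \eqref{modE} gives
$(x^u)^{p^{f-2}}=x^{p^{f-2}}a$ with $a\in E$. The two factors commute, so
$(x^u)^{p^{f-1}}=x^{p^{f-1}}$, as claimed.

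Put $k=e-f+1$, so that $k\geq f$. Then $z=x^{p^k}$ is central of order
$p^{f-1}$. Hence $N=U\langle z\rangle$ has exponent $p^{f-1}$, the quotient
$P/N$ is cyclic of order $p^k$, and $(gv)^{p^f}=g^{p^f}$ for all $g\in P$ and
$v\in N$. Lemma~\ref{lift} now applies with $m=f-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
By Proposition~\ref{nonmeta} and Lemmas~\ref{recover} and~\ref{criteria}, the
number of non-metacyclic groups of order $p^n$ and coexponent $f$ is the same
for all $n\geq3f-1$. The metacyclic ones correspond to the parameters with
$\rho+\sigma=f$ and $\mu+\nu=n-2f$, so their number is
\[
\sum_{\rho=1}^f\big(1+\min\{\rho,\,n-2f\}\big).
\]
This equals $f(f+3)/2$ when $n=3f$, and $f(f+3)/2-1$ when $n=3f-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMZ}
Bai, Ma and Zhang, \emph{The coexponent of a finite $p$-group}, Comm. Algebra
\textbf{31} (2003), doi:10.1081/AGB-120022237.

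\bibitem{berkovich}
Y. Berkovich, \emph{Groups of Prime Power Order, Volume 1}, de Gruyter, Berlin,
2008.

\bibitem{blackburn}
N. Blackburn, \emph{Generalizations of certain elementary theorems on
$p$-groups}, Proc. London Math. Soc. (3) \textbf{11} (1961), 1--22.

\bibitem{ELG}
B. Eick and C. R. Leedham-Green, \emph{On the classification of prime-power
groups by coclass}, Bull. London Math. Soc. \textbf{40} (2008), 274--288.

\bibitem{huppert}
B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{lazard54}
M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci.
\'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{lazard65}
M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{26} (1965).

\bibitem{NX}
M. F. Newman and M. Xu, \emph{Metacyclic groups of prime-power order}, Adv.
Math. (Beijing) \textbf{17} (1988), 106--107.

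\bibitem{ninomiya}
Y. Ninomiya, \emph{Finite $p$-groups with cyclic subgroups of index $p^2$},
Math. J. Okayama Univ. \textbf{36} (1994), 1--21.

\bibitem{sanders}
P. J. Sanders, \emph{The coexponent of a regular $p$-group}, Comm. Algebra
\textbf{28} (2000), 1309--1333; arXiv:math/9811004.

\bibitem{SW}
P. J. Sanders and T. S. Wilde, \emph{A bound for the nilpotency class of a
finite $p$-group in terms of its coexponent}, arXiv:math/9809153.

\end{thebibliography}

\end{document}
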